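\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmi}{Theorem}
\newtheorem{defi}[thmi]{Definition}
\newtheorem{rki}[thmi]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fs}{\mathscr{F}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\hR}{\widehat{\mathcal{R}}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\hs}{\widehat{s}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\Hc}{\mathrm{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}

\title[Super-harmonicity without exceptional points]
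{The convergence Newton polygon of a $p$-adic differential equation:
super-harmonicity without exceptional points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Pulita, the partial heights of the convergence Newton polygon
of a $p$-adic differential equation are super-harmonic outside finite
exceptional sets. We remove these sets by a canonical correction of the
polygon, which counts solutions to infinite order in a small parameter. The
corrected polygon has the same spectral part and the same controlling graphs.
All its partial heights are super-harmonic, and over every disk the slope of
its total height is the dimension of a cohomology group. No hypothesis on the
exponents is needed. For the usual radii we deduce an optimal bound on the
total failure of super-harmonicity in a disk.
\end{abstract}

\maketitle

\section*{Introduction}

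Radii of convergence have been the basic numerical invariants of $p$-adic
differential equations since the work of Dwork and Robba, and the index
theorems of Christol and Mebkhout \cite{CM-II,CM-III} rest on them.
Baldassarri and Di Vizio \cite{BDV,Bal} made the first radius a continuous
function on a Berkovich curve. The whole \emph{convergence Newton polygon} was
then described by Pulita \cite{Pul} over affinoid domains of the line, and by
Poineau--Pulita \cite{PP-II} and Kedlaya \cite{Ked-local} over curves. It is
continuous and it is controlled by a locally finite graph.

One part of this description is incomplete. The $i$-th partial height $H_i$ is
shown in \cite{Pul} to be super-harmonic only outside a finite exceptional set
$\mathscr{C}_i$. At the exceptional points, the best general estimate in the
literature is $dd^cH_i\leq i-1$ \cite{PP-IV}. Following an idea of Robba
\cite{Ro-III}, one can get more from the index formula, but this requires
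residue characteristic zero or hypotheses on the exponents
\cite{Ked-survey,PP-V}. Indeed, in the presence of Liouville numbers the de Rham
cohomology of a disk may be infinite-dimensional. Kedlaya suggested in
\cite[\S5]{Ked-survey} that some modification of the polygon might make such
hypotheses unnecessary.

This paper provides:
\begin{enumerate}
\item such a modification, which changes only solvable and over-solvable radii;
\item the main properties of \cite{Pul} for the modified polygon, with
\emph{no exceptional set} and with an exact formula for the Laplacian;
\item an optimal global form of super-harmonicity for the unmodified radii.
\end{enumerate}

Let $\Fs$ be a differential equation of rank $r$ over an affinoid domain $X$ of
the affine line. The radius $\R_i(x)$ is that of the largest disk in $X$,
centered at a generic point of $x$, which carries $r-i+1$ independent
solutions. We keep this recipe and enlarge the notion of solution.

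\begin{defi}[cf. Section \ref{sec:statement}]
Let $\U$ be a non-principal ultrafilter on the positive integers. An
\emph{asymptotic solution} on an open disk $D$ is a sequence of sections $y_N$
of $\Fs$ such that, on each closed sub-disk,
\[
\|y_N\|\leq e^{kN}\ \text{ for some }k,\qquad
\|\nabla y_N\|\leq e^{-kN}\ \text{ for every }k,
\]
each inequality holding for $\U$-almost all $N$. Modulo sequences that are
themselves smaller than every $e^{-kN}$, they form a vector space of dimension
$h_\U(D)\leq r$ over a field $K^\sharp$. The \emph{asymptotic radii} $\hR_i$ are
obtained by using $\min_\U h_\U(D)$ in place of the number of solutions on $D$.
We set $\hH_i=\hR_1\cdots\hR_i$.
\end{defi}

\begin{thmi}[cf. Theorem \ref{thm:main}]\label{thmi:A}
The functions $\hR_i$ are continuous and finite. They have the same spectral
parts, the same graphs $\Gamma_1\subseteq\cdots\subseteq\Gamma_r$ and the same
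integrality properties as the $\R_i$. For every $i$ and every point
$x\notin\partial X$ one has
\[
dd^c\hH_i(x)\leq 0 .
\]
The slope of $\hH_r$ at the boundary of an open disk is the dimension of an
asymptotic de Rham cohomology group of that disk. If the usual de Rham
cohomology of every open disk is finite-dimensional, then $\hR_i=\R_i$.
\end{thmi}

The correction can be bounded, and so we obtain a statement about the usual
radii. For an open disk $D\subset X$, let $s_i(D)$ be the number of indices
$j\leq i$ that are solvable along the germ of segment at the boundary of $D$.
One always has $s_i(D)\leq i-1$.

\begin{thmi}[cf. Theorem \ref{thm:classical}]\label{thmi:B}
If $D_1,\ldots,D_k$ are disjoint open sub-disks of $D$, then
\[
\sum_{x\in D-(D_1\cup\cdots\cup D_k)}dd^cH_i(x)\;\leq\;\max(0,s_i(D)-1).
\]
This bound is attained for every $i$ and every possible value of $s_i(D)$.
\end{thmi}

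Thus the defects at the exceptional points do not accumulate. They are
compensated by the negative Laplacians, up to an error which is read on the
boundary of $D$ alone. Since the bound is attained, Theorem \ref{thmi:A} would
be false without a correction.

The proof rests on the following observation. At a given scale $e^{-N}$, a
$p$-adic number behaves either like an integer of size $O(N)$ or like a
non-Liouville number. Accordingly, every module satisfying the Robba condition
has a Fuchsian basis with asymptotic coefficients (Proposition
\ref{prop:Fuchs}). This gives an index theorem over every disk (Theorem
\ref{thm:index}). Super-harmonicity then follows from a Runge property of the
cohomology (Proposition \ref{prop:Runge}). Theorem \ref{thmi:B} needs one more
fact: a Robba module which is trivial at all scales is trivial (Proposition
\ref{prop:trivial}).

\begin{rki}
Several tools are borrowed. Moderate sequences modulo negligible ones are the
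asymptotic numbers of Robinson \cite{LR}, and their function-theoretic version
goes back to Colombeau \cite{Col}. The projectors of Section
\ref{sec:projectors} are those of Dwork's construction \cite{Dw} of the
Christol--Mebkhout exponents. Truncated operators are due to Robba
\cite{Ro-III,Ro-IV}. We use the theorem of \cite{Pul} and do not reprove it.
\end{rki}

\section{Notations}

Let $K$ be a complete ultrametric field of characteristic $0$ and residue
characteristic $p>0$. (In residue characteristic $0$ there are no Liouville
numbers, see \cite{Ked-survey}.) Call such a field \emph{large} if it is
algebraically closed and spherically complete with
$|K^\times|=\mathbb{R}_{>0}$. All the radii below are insensitive to scalar
extension, so we assume that $K$ is large. Then the Hahn--Banach theorem holds,
and vector bundles on open disks and annuli are free \cite{Laz}.

We write $D^-(c,\tau)$ and $D^+(c,\tau)$ for the open and closed disks, and
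$x_{c,\tau}$ for the Shilov point of the latter. Its radius is
$\rad(x_{c,\tau})=\tau$. The norm at $x_{0,\tau}$ is denoted by $|\cdot|_\tau$.

\subsection{Radii of convergence}
Let $X$ be a connected affinoid domain of the affine line, with Shilov boundary
$\partial X$ and skeleton $\Gamma_X$. Every point of $X$ lies on a \emph{path}
$\tau\mapsto x_{c,\tau}$ with $c\in X(K)$. Let $\Fs$ be a differential equation
of rank $r$ over $X$. It is free, and we fix a basis, in which
$\nabla=d/dT-G$.

Let $x\in X$, let $\Omega/K$ be a large extension and let $t\in X(\Omega)$ lie
over $x$. Denote by $\rho_{x,X}$ the radius of the largest open disk of
$X_\Omega$ containing $t$. Then $\R_i(x)$ is the largest $R\leq\rho_{x,X}$ such
that $\Fs$ has $r-i+1$ independent solutions on $D^-(t,R)$, and
$H_i=\R_1\cdots\R_i$, with $H_0=1$. These are the functions $\R_i^{\Fs}$ and
$H_i^{\Fs}$ of \cite{Pul}.

The index $i$ is \emph{non-solvable}, \emph{solvable} or \emph{over-solvable}
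at $x$ if $\R_i(x)$ is respectively $<$, $=$ or $>\rad(x)$. An over-solvable
radius is locally constant. The \emph{spectral radii} are the numbers
$\min(\R_i(x),\rad(x))$. The index $i$ is a \emph{vertex} at $x$ if $i=r$ or
$\R_i(x)<\R_{i+1}(x)$.

For a positive function $F$, we write $\partial_bF$ for the slope of $\log F$
along a germ of segment $b$ out of $x$, and $dd^cF(x)=\sum_b\partial_bF$. The
\emph{controlling graph} $\Gamma(F)$ is the complement of the union of the open
disks on which $F$ is constant, and $F$ is \emph{finite} if this is a finite
graph. Put $\Gamma_i=\bigcup_{j\leq i}\Gamma(\R_j)$. We use the following parts
of the main theorem of \cite{Pul}.
\begin{enumerate}
\item[(P1)] Each $\R_i$ is continuous and finite, and is piecewise log-affine
with finitely many breaks on each path. The slopes of $H_i$ out of $x$ lie in
$\bigcup_{j\leq r}\frac1j\ZZ$, and in $\ZZ$ if $i$ is a vertex at $x$.
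\item[(P2)] If $i$ is non-solvable at $x\notin\partial X$, then
$dd^cH_i(x)\leq0$, with equality if $i$ is a vertex.
\item[(P3)] If $\R_1,\ldots,\R_{i-1}$ are constant on an open disk, then $\R_i$
is log-concave and non-increasing along the paths in that disk.
\end{enumerate}

\subsection{The boundary of a disk}\label{sec:boundary}
Let $D=D^-(c,\rho)\subset X$. We write $\partial_DF$ for the slope of $\log F$
along the germ at the boundary of $D$, oriented \emph{into} $D$. If $F$ is
finite, continuous and piecewise log-affine, summing over the edges of its
graph gives
\begin{equation}\label{eq:Green}
\sum_{x\in D}dd^cF(x)=-\partial_DF .
\end{equation}

Choose an annulus $C=\{\rho'<|T-c|<\rho\}$ so thin that, along its skeleton,
the radii are log-affine and each index keeps the same nature. Let $m(D)$,
$s(D)$ and $h(D)$ be the numbers of non-solvable, solvable and over-solvable
indices there. Then $h(D)=\dim\Hc^0(D,\Fs)$. By (P3) the first index cannot be
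solvable along this skeleton, so
\begin{equation}\label{eq:m1}
s(D)\geq1\quad\Longrightarrow\quad m(D)\geq1 .
\end{equation}
We set
\begin{equation}\label{eq:chi}
\chi(D)=r-m(D)-\partial_DH_{m(D)} .
\end{equation}
This is the outward slope of the product of the spectral radii. By
\cite[Thm.~12.4.2]{Ked-book} there is a decomposition
\begin{equation}\label{eq:dec}
\Fs_{|C}=\Fs'\oplus M ,
\end{equation}
where $\Fs'$ has rank $m(D)$ and carries the non-solvable radii. The module $M$
satisfies the \emph{Robba condition}: all its spectral radii at $x_{c,\tau}$
equal $\tau$.

\subsection{Truncated operators}
Take $c=0$. Let $\pi_+:\Os(C)\to\Os(D)$ be the projection onto the
non-negative powers of $T$, and $\pi_-=1-\pi_+$. For an operator $P$ on
$\Os(C)^n$, let $\Tr(P)$ be the restriction of $\pi_+P$ to $\Os(D)^n$. We call
an operator \emph{Fredholm} if its kernel and cokernel are finite-dimensional.
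Its index is $\dim\ker-\dim\coker$.

The next result is Robba's index formula in the non-solvable case, where no
condition on exponents occurs. In this form it is proved in \cite[\S2]{PP-V},
after \cite{Ro-IV,You,CM-III,Pons}.

\begin{proposition}\label{prop:ns}
Let $\Fs'$ be a free differential module over $C$ whose radii at $x_{0,\tau}$
are $c_j\tau^{\alpha_j}<\tau$ for all $\tau\in\,]\rho',\rho[$. Then, in any
basis, $\Tr(\nabla)$ is Fredholm of index $\sum_j\alpha_j$.\qed
\end{proposition}

\section{Asymptotic functions}

\subsection{Definition and first properties}
Fix a non-principal ultrafilter $\U$ on the positive integers. ``Almost all
$N$'' means all $N$ in some member of $\U$. A sequence of real numbers
$a_N\geq0$ is \emph{moderate} if $a_N\leq e^{kN}$ for some $k$ and almost all
$N$. It is \emph{negligible} if, for every $k$, one has $a_N\leq e^{-kN}$ for
almost all $N$. A sequence of integers $j_N$ \emph{is $O(N)$} if
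$-kN\leq j_N\leq kN$ for some $k$ and almost all $N$.

A sequence in a Fr\'echet space $E$ over $K$ is moderate (resp. negligible) if
it is so for each continuous semi-norm. Let $E^\sharp$ be the space of moderate
sequences modulo negligible ones. We use the same notation for a sequence of
spaces $K^{d_N}$ with the max norm.

Since $\U$ is an ultrafilter, $K^\sharp$ is a field. If $V$ is an open disk or
annulus, $\Os(V)^\sharp$ is a differential $K^\sharp$-algebra containing
$\Os(V)$. For a differential module $M$ on $V$, we denote by
$\Hc^0_\sharp(V,M)$ and $\Hc^1_\sharp(V,M)$ the kernel and the cokernel of
$\nabla$ on $M^\sharp$.

\begin{lemma}\label{lem:basic}
Let $V$ be an open disk or annulus centered at $0$.
\begin{enumerate}
\item[(i)] Suppose that $j_N\geq0$ is not $O(N)$. A moderate sequence
$f_N\in\Os(V)$ which involves no monomial $T^j$ with $-j_N<j<j_N$ is
negligible.
\item[(ii)] If $D'\subset V$ is an open disk, then
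$\Os(V)^\sharp\to\Os(D')^\sharp$ is injective.
\item[(iii)] Evaluation at any $c\in V(K)$ is injective on
$\Hc^0_\sharp(V,M)$. In particular this space has dimension at most the rank of
$M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\tau_1<\tau<\tau_2$ we have
$|f_N|_\tau\leq\max\bigl((\tau_1/\tau)^{j_N}|f_N|_{\tau_1},
(\tau/\tau_2)^{j_N}|f_N|_{\tau_2}\bigr)$.

(ii) The function $\log|f|_\tau$ is convex in $\log\tau$. So a moderate
sequence which is negligible for one norm $|\cdot|_\tau$ is negligible for all
of them. If $V$ is a disk, we conclude by centering it in $D'$.

If $V$ is an annulus, let $D^+(c,\epsilon)\subset D'$, put $\tau=|c|$, and fix
$\tau_1<\tau<\tau_2$ among the radii of $V$. For $f\neq0$ put
$S=\max(|f|_{\tau_1},|f|_{\tau_2})$. The number $\nu$ of zeros of $f$ of
absolute value $\tau$ is a jump of slope. By convexity
$\nu\leq\gamma\log(S/|f|_\tau)$, with $\gamma$ independent of $f$. Moreover
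$|f|_\tau\leq(\tau/\epsilon)^\nu|f(x_{c,\epsilon})|$. Hence
\[
|f|_\tau^{1+\gamma'}\leq S^{\gamma'}\,|f(x_{c,\epsilon})|,\qquad
\gamma'=\gamma\log(\tau/\epsilon).
\]
So a moderate sequence which is negligible on $D'$ is negligible for
$|\cdot|_\tau$.

(iii) By (ii), we may replace $V$ by a small disk around $c$ on which $M$ is
trivial. There $f=f(c)+\int_cf'$, and integration is continuous.
\end{proof}

Put $\varepsilon_N=\min_{1\leq j\leq2N^2}|j|$. Its inverse grows polynomially
in $N$. The ultrametric inequality shows that, for every $b\in K$,
\begin{equation}\label{eq:one}
\text{at most one integer $j\in[-N^2,N^2]$ satisfies }|j+b|<\varepsilon_N .
\end{equation}
This simple fact takes the place of the non-Liouville condition.

\subsection{A Fredholm lemma}
A map $A:E^\sharp\to E'^\sharp$ is \emph{internal} if it is induced by
$K$-linear maps $A_N$ with the following property. For every continuous
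semi-norm $q'$ on $E'$ there are a continuous semi-norm $q$ on $E$ and a
constant $k$ such that $q'\circ A_N\leq e^{kN}q$ for almost all $N$.

An internal map is \emph{invertible} if it has an internal inverse. It is
\emph{small} if it is a composite of internal maps
$E^\sharp\to(K^{d_N})^\sharp\to E'^\sharp$, where $d_N$ may be unbounded. Small
maps form a two-sided ideal. We write $A\sim B$ when $A-B$ is small.

\begin{definition}
An internal map $A:E^\sharp\to E^\sharp$ has \emph{formal index} $\chi$ if, for
some integers $a,b\geq0$ with $b-a=\chi$, the map
$A\oplus0:(E\oplus K^a)^\sharp\to(E\oplus K^b)^\sharp$ differs from an
invertible map by a small one.
\end{definition}

This property is preserved by $\sim$ and by composition with invertible maps,
and formal indices add in direct sums.

\begin{lemma}\label{lem:Fredholm}
\begin{enumerate}
\item[(i)] Let $A:E\to E$ be a continuous Fredholm operator. The induced map on
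$E^\sharp$ has kernel $\ker A\otimes K^\sharp$ and cokernel
$\coker A\otimes K^\sharp$, and the index of $A$ is a formal index for it.
\item[(ii)] Let $A$ be internal, with formal index $\chi$ and
finite-dimensional kernel. Then $A$ is Fredholm of index $\chi$, and every
$K^\sharp$-linear form vanishing on its image is internal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the open mapping and Hahn--Banach theorems, $A$ is the direct sum of a
topological isomorphism and of a zero map between finite-dimensional spaces.

(ii) Write $A\oplus0=\mathbb{A}(1+\beta\alpha)$, where $\mathbb{A}$ is
invertible and $\alpha$ takes values in $(K^{d_N})^\sharp$. The map $\alpha$
identifies the kernel and the cokernel of $1+\beta\alpha$ with those of
$1+\alpha\beta$, the inverse identification being given by $-\beta$.

Now $1+\alpha\beta$ is induced by square matrices. After isometric changes of
bases at the source and at the target, they are diagonal, with entries
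$|\delta_{1,N}|\leq|\delta_{2,N}|\leq\cdots$. Each fixed $j$ for which
$\delta_{j,N}$ is negligible gives an element of the kernel, and these elements
are independent. So there are finitely many such $j$, say $1,\ldots,k$. If the
remaining block is not empty, then $\delta_{k+1,N}^{-1}$ is moderate, and it
bounds the inverse of that block.

Thus the kernel and the cokernel both have dimension $k$, and the cokernel is
detected by the first $k$ coordinates, which are internal forms. Finally
$\dim\ker A+a=k=\dim\coker A+b$.
\end{proof}

\section{Asymptotic radii and statement of the main result}\label{sec:statement}

\subsection{The asymptotic Newton polygon}
For an open disk $D\subset X$ we put
\[
h_\U(D)=\dim\Hc^0_\sharp(D,\Fs),\qquad
\hh(D)=\min_\U h_\U(D),\qquad
\hh^1(D)=\min_\U\dim\Hc^1_\sharp(D,\Fs).
\]
By Lemma \ref{lem:basic}(iii) we have $h(D)\leq\hh(D)\leq r$, and
$\hh(D)\leq\hh(D')$ if $D'\subset D$.

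\begin{lemma}\label{lem:basechange}
The number $h_\U(D)$ is unchanged by an extension $\Omega/K$ of large fields.
\end{lemma}

\begin{proof}
Let $c\in D(K)$. By Lemma \ref{lem:basic}(iii), $h_\U(D)\geq k$ if and only if
there is an $r\times k$ matrix $Y$ over $\Os(D)^\sharp$ with $\nabla Y=0$, such
that some $k$ rows of $Y(c)$ form the identity matrix. This condition passes
from $K$ to $\Omega$. To go back, apply to the Taylor coefficients of $Y$ a
$K$-linear map $\Omega\to K$ of norm one which fixes $1$.
\end{proof}

\begin{definition}
Let $x\in X$, and let $t\in X(\Omega)$ lie over $x$. We set
\[
\hR_i(x)=\sup\{R\leq\rho_{x,X}\;:\;\hh(D^-(t,R))\geq r-i+1\},
\qquad\hH_i=\hR_1\cdots\hR_i .
\]
The \emph{asymptotic Newton polygon} at $x$ is the polygon with slopes
$\log\hR_1(x)\leq\cdots\leq\log\hR_r(x)$.
\end{definition}

Two choices of $(\Omega,t)$ become conjugate under an isometric automorphism of
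a common large extension \cite[\S1]{Pul}. By Lemma \ref{lem:basechange},
$\hR_i$ is therefore well defined and insensitive to scalar extension.

\subsection{Statement of the main result}

\begin{theorem}\label{thm:main}
Let $\Fs$ be any differential equation of rank $r$ over $X$, and let
$1\leq i\leq r$.
\begin{enumerate}
\item[(i)] \textbf{[Comparison]} One has $\R_i\leq\hR_i$ and
$\min(\hR_i,\rad)=\min(\R_i,\rad)$. Moreover $\hR_i=\R_i$ if $i\leq2$, or if
$\Hc^1(D,\Fs)$ is finite-dimensional for every open disk $D\subset X$.
\item[(ii)] \textbf{[Finiteness]} The function $\hR_i$ is continuous and
piecewise log-affine. It factors through the retraction onto $\Gamma(\R_i)$,
and $\bigcup_{j\leq i}\Gamma(\hR_j)=\Gamma_i$.
\item[(iii)] \textbf{[Integrality]} The slopes of $\hH_i$ out of $x$ lie in
$\bigcup_{j\leq r}\frac1j\ZZ$. They lie in $\ZZ$ if $i$ is a vertex of the
asymptotic polygon at $x$.
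\item[(iv)] \textbf{[Super-harmonicity]} For every $x\notin\partial X$ one has
$dd^c\hH_i(x)\leq0$. In particular $\hH_i$ is log-concave and non-increasing
along the paths in any open disk.
\item[(v)] \textbf{[Index formula]} For every open disk $D\subset X$ one has
\[
\partial_D\hH_r=\hh^1(D)<\infty .
\]
Let $i$ be a vertex of the asymptotic polygon at
$x=x_{c,\rho}\notin\partial X$, with $\rho>0$. If $i$ is non-solvable at $x$,
then $dd^c\hH_i(x)=0$. Otherwise, and if $x\notin\Gamma_X$,
\begin{equation}\label{eq:Lap}
dd^c\hH_i(x)=\sum_{D'}\hh^1(D')-\hh^1(D_x).
\end{equation}
Here $D_x=D^-(c,\rho')$ with $\rho'>\rho$ close to $\rho$, and $D'$ runs over
the connected components of $D^+(c,\rho)-\{x\}$.
\end{enumerate}
\end{theorem}

With the notation of the introduction,
$s_i(D)=\min\bigl(s(D),\max(0,i-m(D))\bigr)$. By \eqref{eq:m1} this is at most
$i-1$.

\begin{theorem}\label{thm:classical}
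Let $D\subset X$ be an open disk, and let $D_1,\ldots,D_k$ be disjoint open
sub-disks of $D$, with $k\geq0$. For every $i$,
\begin{equation}\label{eq:classical}
\sum_{x\in D-\bigcup_jD_j}dd^cH_i(x)
=\sum_{j}\partial_{D_j}H_i-\partial_DH_i
\;\leq\;\max(0,s_i(D)-1).
\end{equation}
The right-hand side can be replaced by $0$ if $\Hc^1(D,\Fs)$ is
finite-dimensional. In general it cannot be lowered, for any $i$ and any value
of $s_i(D)$.
\end{theorem}

The proofs are given in Section \ref{sec:proof}.

\section{Robba modules at a given scale}

In this section $C$ is an open annulus centered at $0$, and $M$ is a module of
rank $n$ over $C$ satisfying the Robba condition. We fix a basis
$e_1,\ldots,e_n$, which defines norms $|\cdot|_\tau$ on $M$.

\subsection{Dwork's projectors}\label{sec:projectors}
We recall a construction from \cite{Dw} and \cite[\S13.5]{Ked-book}. By the
Dwork--Robba theorem \cite{DR}, for each $\tau$ the operator norm of
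$T^k\nabla^k/k!$ for $|\cdot|_\tau$ grows at most polynomially in $k$. If
$\zeta^{p^\ell}=1$, then $|\zeta-1|\leq|p|^{1/p^\ell}$. So the Taylor series
\[
\zeta^*v=\sum_{k\geq0}(\zeta-1)^k\,\frac{T^k\nabla^k}{k!}\,v
\]
converges. There are constants $c$ and $\kappa$, depending on $\tau$ but not on
$\ell$, such that
\begin{equation}\label{eq:zeta}
|\zeta^*v|_\tau\leq c\,p^{\kappa\ell}|v|_\tau,\qquad
|\zeta^*v-v|_\tau\leq c\,p^{\kappa\ell}|\nabla v|_\tau .
\end{equation}
This defines an action of $\mu_{p^\infty}$, semi-linear over
$T\mapsto\zeta T$. It commutes with $T\nabla$ and is compatible with exterior
powers and duals. For $a\in\ZZ_p$ put
\[
P_{\ell,a}=p^{-\ell}\sum_{\zeta^{p^\ell}=1}\zeta^{-a}\zeta^* .
\]
This is the projector onto the eigenspace of character $a$. On functions, it
keeps the monomials $T^j$ with $j\equiv a\bmod p^\ell$.

For $A\in\ZZ_p^n$, let $S_\ell$ be the matrix whose columns are the
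$P_{\ell,A_j}e_j$, and let $c_\ell(A)$ be the constant coefficient of
$\det S_\ell$. We have $c_0(A)=1$. By multilinearity, $c_\ell(A)$ is the sum of
the $c_{\ell+1}(A')$ over the classes $A'$ modulo $p^{\ell+1}$ that are
congruent to $A$ modulo $p^\ell$. So we can, and do, choose $A$ such that
\begin{equation}\label{eq:A}
|c_\ell(A)|\geq1\quad\text{for all }\ell .
\end{equation}

Let $\ell_N$ be the least integer with $p^{\ell_N}\geq N^2$. For $\ell=\ell_N$
and for $\ell=\ell_N+1$, the bounds \eqref{eq:zeta} and the norms of the
$P_{\ell,a}$ are polynomial in $N$. For $a\in\ZZ_p$, let
$\langle a\rangle_\ell$ be the representative of $a$ modulo $p^\ell$ in
$]-p^\ell/2,p^\ell/2]$. Lemma \ref{lem:basic}(i) gives the following.
\begin{enumerate}
\item[$(\ast)$] Let $f_N\in\Os(C)$ be a moderate sequence, with $f_N$ of
character $a$ under $\mu_{p^{\ell_N}}$. Put $j_N=\langle a\rangle_{\ell_N}$. If
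$j_N$ is not $O(N)$, then $f=0$ in $\Os(C)^\sharp$. If $j_N$ is $O(N)$, then
$T^{j_N}$ is a unit of $\Os(C)^\sharp$ and $f\in K^\sharp T^{j_N}$.
\end{enumerate}

\subsection{A Fuchs theorem with no condition on the exponents}

\begin{proposition}\label{prop:Fuchs}
The $\Os(C)^\sharp$-module $M^\sharp$ has a basis in which the matrix $B$ of
$T\nabla$ has entries in $K^\sharp$.
\end{proposition}

\begin{proof}
Put $\ell=\ell_N$ and $v_j=P_{\ell,A_j}e_j$. These sequences are moderate. We
first show that they form a basis of $M^\sharp$.

The section $w=v_1\wedge\cdots\wedge v_n$ has character $a=\sum_jA_j$. Let
$e^*$ be the generator of $\det M^\vee$ dual to $e_1\wedge\cdots\wedge e_n$.
Put $w^*=P_{\ell,-a}e^*=g\,e^*$, so that $g$ is moderate. Then
\[
g\det S_\ell=\langle w,w^*\rangle=P_{\ell,0}\langle w,e^*\rangle
=P_{\ell,0}(\det S_\ell).
\]
In $\Os(C)^\sharp$ the last term equals $c_\ell(A)$, which is a unit by
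\eqref{eq:A}. So $(v_j)$ is a basis.

Write $T\nabla v_j=\sum_i\beta_{ij}v_i$ in $M^\sharp$. By Cramer's rule,
$c_\ell(A)\beta_{ij}$ is the pairing of $w^*$ with the product obtained from
$w$ by replacing $v_i$ with $T\nabla v_j$. This pairing has character
$A_j-A_i$. Put $n_{ij}=\langle A_j-A_i\rangle_\ell$, and call $i$ and $j$
equivalent if $n_{ij}$ is $O(N)$. This is an equivalence relation. Inside a
class we have $n_{ij}+n_{jk}=n_{ik}$ for almost all $N$, because
$p^\ell\geq N^2$.

By $(\ast)$, $\beta_{ij}\in K^\sharp T^{n_{ij}}$ if $i$ and $j$ are equivalent,
and $\beta_{ij}=0$ otherwise. Choose a representative $o$ in each class, and
put $u_j=T^{-n_{oj}}v_j$ for $j$ in that class. The basis $(u_j)$ has the
required property.
\end{proof}

\subsection{Triviality at all scales}

\begin{proposition}\label{prop:trivial}
If $\dim\Hc^0_\sharp(C,M)=n$ for every $\U$, then $\dim\Hc^0(C,M)=n$.
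\end{proposition}

\begin{proof}
Fix $\U$, and let $y_1,\ldots,y_n$ be a basis of $\Hc^0_\sharp(C,M)$. We claim
that it is a basis of $M^\sharp$. Let $f$ be its determinant in the basis of
Proposition \ref{prop:Fuchs}. Then $f\neq0$ by Lemma \ref{lem:basic}(iii), and
$Tf'+\mathrm{tr}(B)f=0$. By Lemma \ref{lem:basic}(i) we may discard from $f_N$
the exponents outside $[-N^2,N^2]$. Then \eqref{eq:one} shows that $f$ is
represented by monomials. Since $f\neq0$, their degrees are $O(N)$, and so $f$
is a unit.

By \eqref{eq:zeta}, $\zeta^*y_k-y_k$ is negligible, uniformly in
$\zeta\in\mu_{p^{\ell_N+1}}$. Therefore, for $\ell=\ell_N$ or $\ell_N+1$,
\begin{equation}\label{eq:proj}
P_{\ell,a}\Bigl(\sum_kf_ky_k\Bigr)=\sum_kP_{\ell,a}(f_k)\,y_k
\qquad\text{in }M^\sharp .
\end{equation}
We use this identity twice.

First, $P_{\ell_N,A_j}e_j$ is not zero in $M^\sharp$, since it belongs to a
basis. By \eqref{eq:proj} and $(\ast)$, $\langle A_j\rangle_{\ell_N}$ is
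$O(N)$. This holds for every $\U$, so $\langle A_j\rangle_{\ell_N}/N$ is a
bounded sequence. Every large integer $\ell$ is of the form $\ell_N$, and then
$N\leq p^{\ell/2}$. Hence $\langle A_j\rangle_\ell/p^{\ell/2}$ is bounded. It
follows that $\langle A_j\rangle_{\ell+1}=\langle A_j\rangle_\ell$ for large
$\ell$, which means that $A_j\in\ZZ$.

Secondly, let $v\in M$, and write $v=\sum f_ky_k$ in $M^\sharp$. By
\eqref{eq:proj}, both $P_{\ell_N,0}v$ and $P_{\ell_N+1,0}v$ equal
$\sum\gamma_ky_k$, where $\gamma_k\in K^\sharp$ is the constant coefficient of
$f_k$. So $P_{\ell_N+1,0}v-P_{\ell_N,0}v$ and $\nabla P_{\ell_N,0}v$ are
negligible. As $\U$ is arbitrary, they tend to $0$ in $M$. Thus $P_{\ell,0}v$
converges to a horizontal section of $M$.

Apply this to the sections $T^{-A_j}e_j$. We have
$P_{\ell,0}(T^{-A_j}e_j)=T^{-A_j}P_{\ell,A_j}e_j$. By \eqref{eq:A}, the
determinant of the $n$ limits is not zero.
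\end{proof}

\section{The index theorem over a disk}

Let $D\subset X$ be an open disk, which we may center at $0$. We keep the
notation $C$, $\Fs'$ and $M$ of Section \ref{sec:boundary}, and we put
$m=m(D)$ and $n=r-m$.

\subsection{Finite dimensionality}

\begin{theorem}\label{thm:index}
For every $\U$, the space $\Hc^1_\sharp(D,\Fs)$ is finite-dimensional and
\[
\dim\Hc^0_\sharp(D,\Fs)-\dim\Hc^1_\sharp(D,\Fs)=\chi(D).
\]
Every linear form on $\Hc^1_\sharp(D,\Fs)$ comes from an internal form on
$(\Os(D)^r)^\sharp$.
\end{theorem}

\begin{proof}
\emph{Step 1: truncation is multiplicative modulo small maps.} Let $P$ and $Q$
be matrix differential operators with coefficients in $\Os(C)^\sharp$. Then
$\Tr(PQ)-\Tr(P)\Tr(Q)=\pi_+P\,\pi_-Q$. Fix $\tau_0\in\,]\rho',\rho[$. For
$f\in\Os(D)^r$ and $\tau\in\,]\rho',\rho[$ we have, for some $k$ depending on
$\tau$ and almost all $N$,
\[
|\pi_-Q_Nf|_\tau\leq|Q_Nf|_{\min(\tau,\tau_0)}\leq e^{kN}|f|_{\tau_0}.
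\]
By Lemma \ref{lem:basic}(i), $\pi_-Q$ factors through the polynomials of degree
less than $N^2$. Endow them with the single norm $|\cdot|_{\tau_0}$, which is a
max norm. Both factors are then internal, so $\Tr(PQ)\sim\Tr(P)\Tr(Q)$.

\emph{Step 2: change of basis.} By \eqref{eq:dec} and Proposition
\ref{prop:Fuchs}, there is $U\in GL_r(\Os(C)^\sharp)$ with
\[
U^{-1}\nabla U=\nabla'\oplus\Bigl(\frac{d}{dT}+\frac BT\Bigr).
\]
Here $\nabla'$ is the connection of $\Fs'$ in a basis over $\Os(C)$, and
$B\in M_n(K^\sharp)$. Put $u=\Tr(U)$ and $v=\Tr(U^{-1})$, so that
$uv\sim vu\sim1$. As in Whitehead's lemma, the invertible map
\[
W=\begin{pmatrix}1&u\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-v&1\end{pmatrix}
\begin{pmatrix}1&u\\0&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
\]
satisfies $W\sim u\oplus v$ and $W^{-1}\sim v\oplus u$. Since
$\Tr(\nabla)=\nabla$ on $\Os(D)^r$, we obtain
\begin{equation}\label{eq:W}
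W^{-1}(\nabla\oplus1)W\;\sim\;
\Tr(\nabla')\oplus\Tr\Bigl(\frac{d}{dT}+\frac BT\Bigr)\oplus1 .
\end{equation}

\emph{Step 3: the Fuchsian summand.} We have
$\Tr(d/dT+B/T)=\Delta\circ\Tr(T^{-1})$, where $\Delta$ multiplies the
coefficient of $T^{j-1}$ by $j+B$, for $j\geq1$. The shift $\Tr(T^{-1})$ is
Fredholm of index $n$.

Represent $B$ by matrices $B_N$. Call $j\in[1,N^2]$ \emph{bad} if
$|j+b|<\varepsilon_N$ for some eigenvalue $b$ of $B_N$. By \eqref{eq:one} there
are at most $n$ bad integers. For the other $j\in[1,N^2]$ we have
$|\det(j+B_N)|\geq\varepsilon_N^n$, so the matrices $(j+B_N)^{-1}$ are
uniformly moderate.

Define $\Delta'$ like $\Delta$, but with the identity in place of $j+B_N$ when
$j$ is bad or $j>N^2$. Then $\Delta'$ is invertible. By Lemma
\ref{lem:basic}(i), the change for $j>N^2$ has no effect. The change at a bad
integer $j_N$ also has no effect if $j_N$ is not $O(N)$. If $j_N$ is $O(N)$, it
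factors through the coefficient of $T^{j_N-1}$, by internal maps. Hence
$\Delta\sim\Delta'$, and $\Tr(d/dT+B/T)$ has formal index $n$.

\emph{Step 4: conclusion.} By Proposition \ref{prop:ns} and Lemma
\ref{lem:Fredholm}(i), $\Tr(\nabla')$ has formal index $-\partial_DH_m$. By
\eqref{eq:W} and \eqref{eq:chi}, $\nabla\oplus1$ has formal index $\chi(D)$. Its
kernel has dimension at most $r$, so Lemma \ref{lem:Fredholm}(ii) applies.
\end{proof}

\subsection{A Runge property}

\begin{proposition}\label{prop:Runge}
Let $D_1,\ldots,D_k$ be disjoint open sub-disks of $D$. Then the restriction
map $\Hc^1_\sharp(D,\Fs)\to\bigoplus_j\Hc^1_\sharp(D_j,\Fs)$ is surjective.
\end{proposition}

\begin{proof}
Let $\Lambda_j$ be linear forms on the $\Hc^1_\sharp(D_j,\Fs)$ whose sum
vanishes on $(\Os(D)^r)^\sharp$. By symmetry it suffices to show that
$\Lambda_1=0$. By Theorem \ref{thm:index} the $\Lambda_j$ are internal. So
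there are closed disks $B_j\subset D_j$ and a constant $k_0$ such that
$|\Lambda_{j,N}(f)|\leq e^{k_0N}\|f\|_{B_j}$ for all $f$ and almost all $N$.

Choose $c_j\in B_j(K)$, and number the disks so that
$|c_1-c_2|\leq|c_1-c_3|\leq\cdots$. For exponents $\nu_2,\nu_3,\ldots$ that
increase fast enough, the polynomial
\[
\theta=\prod_{j\geq2}\Bigl(\frac{T-c_j}{c_1-c_j}\Bigr)^{\nu_j}
\]
satisfies $\|\theta-1\|_{B_1}<1$ and $\|\theta\|_{B_j}<1$ for $j\geq2$. Indeed,
on $B_j$ the $j$-th fraction has norm less than $1$ and the later ones have
norm at most $1$. Put
\[
E_\nu(z)=\sum_{j=\nu}^{2\nu-1}\binom{2\nu-1}{j}z^j(1-z)^{2\nu-1-j}.
\]
In $\ZZ[z]$, the polynomial $E_\nu$ is divisible by $z^\nu$, and $1-E_\nu$ is
divisible by $(1-z)^\nu$.

Let $(f_N)$ be a moderate sequence on $D_1$, and let $k'>0$. Let $\tilde f_N$
be the Taylor polynomial of $f_N$ at $c_1$ of degree $LN$, and put
$g_N=E_{L'N}(\theta)\tilde f_N$. For fixed $L$ and $L'$, the sequences
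$\tilde f_N$ and $g_N$ are moderate on $D$. Choosing first $L$ and then $L'$
large enough, we get for almost all $N$
\[
\|g_N-f_N\|_{B_1}\leq e^{-k'N},\qquad
\|g_N\|_{B_j}\leq e^{-k'N}\quad(j\geq2).
\]
Since $\sum_j\Lambda_{j,N}(g_N)$ is negligible, we have
$|\Lambda_{1,N}(f_N)|\leq e^{(k_0-k')N}$ for almost all $N$. As $k'$ is
arbitrary, $\Lambda_1(f)=0$.
\end{proof}

\subsection{The number of asymptotic solutions}

\begin{corollary}\label{cor:count}
Put $\hs(D)=r-m(D)-\hh(D)$.
\begin{enumerate}
\item[(i)] One has $\hh^1(D)=\hh(D)-\chi(D)$. If $D_1,\ldots,D_k$ are disjoint
open sub-disks of $D$, then $\hh^1(D)\geq\sum_j\hh^1(D_j)$.
\item[(ii)] One has $\hh(D^-(0,\tau))=\hh(D)$ for $\tau<\rho$ close to $\rho$.
\item[(iii)] One has $\min(1,s(D))\leq\hs(D)\leq s(D)$.
\item[(iv)] If $\Hc^1(D,\Fs)$ is finite-dimensional, then $\hh(D)=h(D)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The equality follows from Theorem \ref{thm:index}. For the inequality,
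apply Proposition \ref{prop:Runge} to an ultrafilter which realizes $\hh^1(D)$.

(ii) For $\tau$ close to $\rho$ we have $\chi(D^-(0,\tau))=\chi(D)$. So (i)
gives $\hh(D^-(0,\tau))\leq\hh(D)$. The opposite inequality always holds.

(iii) The upper bound says that $\hh\geq h$. For the lower bound, we first show
that $\Hc^0_\sharp(C,\Fs')=0$. By (P1), applied to $\Fs'$ on a closed
sub-annulus, there is an open disk $D'\subset C$ on which the radii of $\Fs'$
are constant and smaller than the radius of $D'$. On $D'$ the connection of
$\Fs'$ is injective, and it is Fredholm by Proposition \ref{prop:ns}. So
$\Hc^0_\sharp(D',\Fs')=0$ by Lemma \ref{lem:Fredholm}(i), and the claim follows
from Lemma \ref{lem:basic}(ii).

Consequently $\Hc^0_\sharp(D,\Fs)$ embeds in $\Hc^0_\sharp(C,M)$, and
$\hs(D)\geq0$. Suppose that $\hs(D)=0$. Then both spaces have dimension $n$ for
every $\U$. By Proposition \ref{prop:trivial}, $M$ has $n$ independent
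horizontal sections over $C$. Each such section $y$ lies in the image of
$\Hc^0_\sharp(D,\Fs)$. So, in the basis of $\Fs$, the constant sequence
$\pi_-y$ is negligible, and hence $\pi_-y=0$. Thus $y$ extends to $D$. This
gives $h(D)=n$, that is, $s(D)=0$.

(iv) This is Lemma \ref{lem:Fredholm}(i).
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Comparison, finiteness and integrality}
The inequality $\R_i\leq\hR_i$ is clear.

\begin{lemma}\label{lem:const}
Suppose that $\R_i$ is constant, with value $R$, on an open disk $D$ of radius
$\rho$. Then $\hR_i$ is constant on $D$, and it equals $R$ if $R<\rho$.
\end{lemma}

\begin{proof}
After extending $K$ it is enough to consider rational points $c\in D$. If
$R<\tau\leq\rho$, then $m(D^-(c,\tau))\geq i$. By Corollary
\ref{cor:count}(iii) we get $\hh(D^-(c,\tau))\leq r-i$. So $\hR_i(c)=R$ when
$R<\rho$. If $R\geq\rho$, then $\hR_i(c)\geq\rho$, and the disks centered at
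$c$ of radius at least $\rho$ do not depend on $c$.
\end{proof}

Apply the lemma to the generic disk $D^-(t,\rad(x))$ of a point $x$, on which
$\R_i$ is constant. This gives $\min(\hR_i,\rad)=\min(\R_i,\rad)$.

Let $c\in X(K)$. The disks of radius greater than $\tau$ centered at $c$ and at
a generic point of $x_{c,\tau}$ are the same. Hence
\begin{equation}\label{eq:path}
\hR_i(x_{c,\tau})=
\begin{cases}
\hR_i(c)&\text{if }\tau<\hR_i(c),\\
\min(\R_i(x_{c,\tau}),\tau)&\text{if }\tau\geq\hR_i(c),
\end{cases}
\end{equation}
and the same formula holds with $\R_i$ in place of $\hR_i$.

\emph{Proof of} (i). By \eqref{eq:path}, the equality $\hR_i=\R_i$ can be tested
at rational points. Suppose that $\hR_i(c)>\R_i(c)$. Then some disk $D$
satisfies $h(D)<r-i+1\leq\hh(D)$. By Corollary \ref{cor:count}(iv),
$\Hc^1(D,\Fs)$ is infinite-dimensional. By Corollary \ref{cor:count}(iii) and
\eqref{eq:m1}, we have $\hs(D)\geq1$ and $m(D)\geq1$. So $\hh(D)\leq r-2$, and
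$i\geq3$.

\emph{Proof of} (ii). For $\tau<\hR_i(c)$ the spectral radius
$\min(\R_i(x_{c,\tau}),\tau)$ equals $\tau$. By continuity, the two expressions
in \eqref{eq:path} agree at $\tau=\hR_i(c)$. So $\hR_i$ is continuous and
piecewise log-affine on each path. By Lemma \ref{lem:const} it is constant on
each component of $X-\Gamma(\R_i)$. It therefore factors through the retraction
onto this finite graph, and it is continuous.

It remains to show that, if $\hR_1,\ldots,\hR_i$ are constant on an open disk
$D$, then so are $\R_1,\ldots,\R_i$. By induction we may assume that
$\R_1,\ldots,\R_{i-1}$ are constant. If $\R_i$ is not, then by (P3) it is
strictly decreasing near the boundary of $D$. There it can be neither solvable
nor over-solvable. So it coincides with $\hR_i$, a contradiction.

\emph{Proof of} (iii). Along a germ of segment where $j$ is non-solvable, we
have $\hR_j=\R_j$. Along any other germ, both functions have slope $0$ or
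$\pm1$. Hence $\partial_b\hH_i\equiv\partial_bH_i\bmod\ZZ$. Let $i$ be a vertex
of the asymptotic polygon at $x$. If $i$ is non-solvable, it is also a vertex
of the usual polygon. Otherwise $\hR_j(x)>\rad(x)$ for all $j>i$. These radii
are then locally constant, so $\partial_b\hH_i=\partial_b\hH_r$. In both cases
we conclude by (P1).

\subsection{Super-harmonicity and the index formula}
Let $D\subset X$ be an open disk, and put $m=m(D)$. By Corollary
\ref{cor:count}(ii), the asymptotic radii at the boundary of $D$ are as
follows. The first $m$ are the usual ones, the next $\hs(D)$ equal $\rad$, and
the last $\hh(D)$ are constant. Putting
$\hs_i(D)=\min\bigl(\hs(D),\max(0,i-m)\bigr)$, we get
\begin{equation}\label{eq:slopes}
\partial_D\hH_i=\partial_DH_{\min(i,m)}-\hs_i(D),\qquad
\partial_DH_i=\partial_DH_{\min(i,m)}-s_i(D).
\end{equation}
For $i=r$, formula \eqref{eq:chi} and Corollary \ref{cor:count}(i) give
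\[
\partial_D\hH_r=\hh(D)-\chi(D)=\hh^1(D).
\]

\emph{Proof of} (iv) \emph{and} (v). All radii are locally constant at rational
points. So let $x\notin\partial X$ have positive radius, and let $\mu$ be the
number of non-solvable indices at $x$. For $i\leq\mu$ we have $\hH_i=H_i$ near
$x$, and (P2) applies. In particular $dd^c\hH_\mu(x)=0$. It remains to treat
the indices $i>\mu$.

Suppose that $x\in\Gamma_X$. For $j>\mu$ we have $\hR_j\leq\rho_{-,X}$, with
equality at $x$. The function $\rho_{-,X}$ has slope $1$ towards infinity,
slope $-1$ along the other directions of $\Gamma_X$, of which there is at least
one, and slope $0$ elsewhere. So $dd^c\hR_j(x)\leq0$, and hence
$dd^c\hH_i(x)\leq0$.

Suppose that $x\notin\Gamma_X$. With the notation of (v),
\[
dd^c\hH_r(x)=\sum_{D'}\partial_{D'}\hH_r-\partial_{D_x}\hH_r
=\sum_{D'}\hh^1(D')-\hh^1(D_x).
\]
This is non-positive by Corollary \ref{cor:count}(i). Let $\mu'$ be the number
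of indices $j$ with $\hR_j(x)\leq\rad(x)$. The radii of index greater than
$\mu'$ are constant near $x$, so $dd^c\hH_i(x)=dd^c\hH_r(x)$ for $i\geq\mu'$.
A vertex $i>\mu$ satisfies $i\geq\mu'$, and \eqref{eq:Lap} follows.

For $\mu<j<\mu'$ we have $\hR_j\leq\hR_{j+1}$, with equality at $x$. Hence
$dd^c\hR_j(x)\leq dd^c\hR_{j+1}(x)$. The sequence $i\mapsto dd^c\hH_i(x)$ is
therefore convex on $[\mu,\mu']$. It is non-positive at both ends, so it is
non-positive throughout.

Finally, by \eqref{eq:Green}, $\partial_D\hH_i$ is non-negative and increases
with $D$. This is the last assertion of (iv), and Theorem \ref{thm:main} is
proved.\qed

\subsection{The usual radii}
We prove Theorem \ref{thm:classical}. The equality in \eqref{eq:classical}
follows from \eqref{eq:Green}. By \eqref{eq:slopes} and Corollary
\ref{cor:count}(iii), every disk $D$ satisfies
\[
0\leq\partial_D\hH_i-\partial_DH_i=s_i(D)-\hs_i(D)\leq\max(0,s_i(D)-1).
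\]
Theorem \ref{thm:main}(iv) and \eqref{eq:Green} then give
\[
\sum_j\partial_{D_j}H_i\;\leq\;\sum_j\partial_{D_j}\hH_i\;\leq\;
\partial_D\hH_i\;\leq\;\partial_DH_i+\max(0,s_i(D)-1).
\]
If $\Hc^1(D,\Fs)$ is finite-dimensional, then $\partial_D\hH_i=\partial_DH_i$
by Corollary \ref{cor:count}(iv).

It remains to see that the bound is attained. When $s_i(D)=0$, the trivial
equation gives equality. For the other values, put $n_1=1$ and
$n_{k+1}=n_k+p^{n_k^2}$. Let $\lambda\in\ZZ_p-\mathbb{N}$ be the limit of the
$n_k$, and let
\[
L=\frac{d^2}{dT^2}-T\frac{d}{dT}+\lambda .
\]
For $\tau>1$, Young's theorem \cite{You} shows that the first radius of $L$ at
$x_{0,\tau}$ is $|p|^{1/(p-1)}/\tau$. The second spectral radius is $\tau$,
because the solution
\[
T^\lambda\sum_{k\geq0}(-1)^k\binom{\lambda}{2k}\frac{(2k)!}{2^kk!}\,T^{-2k}
\]
has coefficients in $\ZZ_p$, and so converges on the generic disk.

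The Hermite polynomials $\mathrm{He}_n\in\ZZ[T]$ are monic of degree $n$, and
$L\,\mathrm{He}_n=(\lambda-n)\mathrm{He}_n$. For $\tau\geq1$ they form an
orthogonal basis of $\Os(D^+(0,\tau))$, with norms $\tau^n$. Fix $q\geq1$, and
fix $t\in K$ and $\rho$ with $1<|t|<\rho$. For $a=1,\ldots,q$ the series
\[
f_a=\sum_{k\equiv a\bmod q}(\lambda-n_k)\,t^{-n_k}\,\mathrm{He}_{n_k}
\]
is entire, since $|\lambda-n_k|=|p|^{n_k^2}$. On $X=D^+(0,\rho)$, let $\Fs$ be
the system of rank $q+2$ given by
\[
Ly=\sum_az_af_a,\qquad z_1'=\cdots=z_q'=0 .
\]
Its spectral radii are those of $L$, together with $q$ solvable ones. On an
open disk centered at $0$ of radius greater than $1$, a solution must be
\[
y=\sum_az_a\sum_{k\equiv a\bmod q}t^{-n_k}\mathrm{He}_{n_k}.
\]
So $(m,s,h)=(1,1,q)$ for $D_1=D^-(0,|t|)$, and $(m,s,h)=(1,q+1,0)$ for
$D=D^-(0,\rho)$. For $2\leq i\leq q+2$, formula \eqref{eq:slopes} gives
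\[
\partial_{D_1}H_i-\partial_DH_i=i-2=s_i(D)-1 .
\]
Adding direct summands $y'=\gamma y$, with $\gamma\in K$ of large absolute
value, shifts the index $i$ and does not change these slopes. This gives every
pair with $1\leq s_i(D)\leq i-1$.\qed

In the example of rank $q+2$ we have $\chi(D)=q$. So $\hh(D)\geq q$ by
Corollary \ref{cor:count}(i), and $\hR_i=\rho$ for $i\geq3$. The correction
restores exactly the $q$ solutions that the small divisors $\lambda-n_k$
prevent from converging.

\section{Notes}

For a fixed $\U$ one can define radii with $h_\U$ in place of $\hh$. The same
proof gives Theorem \ref{thm:main} for them, except for the clause $i\leq2$ in
(i). These radii are compatible with direct sums. By Proposition
\ref{prop:Runge}, the Laplacian of their total height at $x\notin\Gamma_X$ is
\[
-\dim\ker\Bigl(\Hc^1_\sharp(D_x,\Fs)\to\bigoplus_{D'}\Hc^1_\sharp(D',\Fs)\Bigr).
\]
Taking the minimum over $\U$ removes the choice and yields the sharp bound of
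Theorem \ref{thm:classical}. We do not claim that the minimum is compatible
with direct sums.

On a quasi-smooth curve with a weak triangulation $S$, as in \cite{PP-II}, the
complement of the skeleton $\Gamma_S$ is a disjoint union of open disks. Our
results apply to every closed sub-disk of these. So, on any such curve, the
asymptotic partial heights are super-harmonic at every point outside
$\Gamma_S$, and \eqref{eq:classical} holds for relatively compact sub-disks of
the components of that complement.

That Liouville numbers obstruct super-harmonicity had been pointed out in
\cite{PP-III} and \cite{Ked-survey}. We have not proved a converse to Theorem
\ref{thm:main}: we do not know which polygons with the listed properties come
from a differential equation.

\begin{thebibliography}{CM00}

\bibitem[Bal10]{Bal} F. Baldassarri, \emph{Continuity of the radius of
convergence of differential equations on $p$-adic analytic curves}, Invent.
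Math. \textbf{182} (2010), 513--584.

\bibitem[BD07]{BDV} F. Baldassarri and L. Di Vizio, \emph{Continuity of the
radius of convergence of $p$-adic differential equations on Berkovich analytic
spaces}, arXiv:0709.2008.

\bibitem[CM97]{CM-II} G. Christol and Z. Mebkhout, \emph{Sur le th\'eor\`eme de
l'indice des \'equations diff\'erentielles $p$-adiques II}, Ann. of Math.
\textbf{146} (1997), 345--410.

\bibitem[CM00]{CM-III} G. Christol and Z. Mebkhout, \emph{Sur le th\'eor\`eme
de l'indice des \'equations diff\'erentielles $p$-adiques III}, Ann. of Math.
\textbf{151} (2000), 385--457.

\bibitem[Col84]{Col} J.-F. Colombeau, \emph{New generalized functions and
multiplication of distributions}, North-Holland, 1984.

\bibitem[Dwo97]{Dw} B. Dwork, \emph{On exponents of $p$-adic differential
modules}, J. Reine Angew. Math. \textbf{484} (1997), 85--126.

\bibitem[DR80]{DR} B. Dwork and P. Robba, \emph{Effective $p$-adic bounds for
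solutions of homogeneous linear differential equations}, Trans. Amer. Math.
Soc. \textbf{259} (1980), 559--577.

\bibitem[Ked10]{Ked-book} K. S. Kedlaya, \emph{$p$-adic differential
equations}, Cambridge Univ. Press, 2010.

\bibitem[Ked15]{Ked-local} K. S. Kedlaya, \emph{Local and global structure of
connections on nonarchimedean curves}, Compos. Math. \textbf{151} (2015),
1096--1156.

\bibitem[Ked16]{Ked-survey} K. S. Kedlaya, \emph{Convergence polygons for
connections on nonarchimedean curves}, in Nonarchimedean and tropical geometry,
Springer, 2016; arXiv:1505.01890.

\bibitem[Laz62]{Laz} M. Lazard, \emph{Les z\'eros des fonctions analytiques
d'une variable sur un corps valu\'e complet}, Publ. Math. IH\'ES \textbf{14}
(1962), 47--75.

\bibitem[LR75]{LR} A. H. Lightstone and A. Robinson, \emph{Nonarchimedean
fields and asymptotic expansions}, North-Holland, 1975.

\bibitem[PP-II]{PP-II} J. Poineau and A. Pulita, \emph{The convergence Newton
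polygon of a $p$-adic differential equation II: Continuity and finiteness on
Berkovich curves}, Acta Math. \textbf{214} (2015), 357--393.

\bibitem[PP-III]{PP-III} J. Poineau and A. Pulita, \emph{The convergence Newton
polygon of a $p$-adic differential equation III: global decompositions},
arXiv:1308.0859.

\bibitem[PP-IV]{PP-IV} J. Poineau and A. Pulita, \emph{The convergence Newton
polygon of a $p$-adic differential equation IV: controlling graphs},
arXiv:2412.02341.

\bibitem[PP-V]{PP-V} J. Poineau and A. Pulita, \emph{The convergence Newton
polygon of a $p$-adic differential equation V: local index theorems},
arXiv:1309.3940.

\bibitem[Pon00]{Pons} E. Pons, \emph{Modules diff\'erentiels non solubles.
Rayons de convergence et indices}, Rend. Sem. Mat. Univ. Padova \textbf{103}
(2000), 21--45.

\bibitem[Pul15]{Pul} A. Pulita, \emph{The convergence Newton polygon of a
$p$-adic differential equation I: Affinoid domains of the Berkovich affine
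line}, Acta Math. \textbf{214} (2015), 307--355.

\bibitem[Rob84]{Ro-III} P. Robba, \emph{Index of $p$-adic differential
operators III. Application to twisted exponential sums}, Ast\'erisque
\textbf{119--120} (1984), 191--266.

\bibitem[Rob85]{Ro-IV} P. Robba, \emph{Indice d'un op\'erateur diff\'erentiel
$p$-adique IV}, Ann. Inst. Fourier \textbf{35} (1985), no.~2, 13--55.

\bibitem[You92]{You} P. T. Young, \emph{Radii of convergence and index for
$p$-adic differential operators}, Trans. Amer. Math. Soc. \textbf{333} (1992),
769--785.

\end{thebibliography}

\end{document}
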